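\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bI}{\mathbb I}
\newcommand{\bt}{\mathbf t}
\newcommand{\bU}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Fano}{Fano}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}

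\begin{document}
\title{On the cohomology ring and the quantum cohomology of Fano varieties of $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the cohomology ring and the small quantum cohomology ring of the variety of $k$-planes on a smooth intersection of two quadrics in $\bP^{2g+1}$, for all $k$ and $g$. We also show that, at a generic monodromy invariant parameter, its big quantum cohomology splits into pieces corresponding to symmetric powers of a hyperelliptic curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\bP^{2g+1}$, $g\ge1$, be a smooth complete intersection of two quadrics, $C$ the associated hyperelliptic curve, and $\Fano_k$ the variety of $k$-planes on $X$. Chen, Vilonen and Xue \cite{CVX} determined $H^*(\Fano_k,\bC)$ as a graded representation of $G=\mathrm{Sp}(H^1(C,\bC))$. In this paper we determine its cup product and its quantum product.

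Fix $1\le r\le g$ and write
\[
F=\Fano_{r-1},\qquad s=g-r,\qquad m=2s+1,\qquad H=H^*(F,\bC).
\]
Then $F$ is smooth and connected of dimension $rm$. Let $\cS$ be its tautological bundle, of rank $r$. We have $c_1(F)=2s\,c_1(\cS^\vee)$, and we count a curve of Pl\"ucker degree $d$ with the weight $q^d$. If $s=0$, then $F$ is an abelian variety and we put $q=0$ throughout.

Let $\psi_1,\dots,\psi_{2g}$ be a symplectic basis of $W=H_1(C,\bC)$. Let $W_j\subset\wedge^jW$ be the primitive part, and let $\gamma=\sum_{l=1}^g\psi_l\psi_{l+g}$. Consider
\[
\cP=\bC[q,a_0,\dots,a_s,b_1,\dots,b_s],
\]
with $\deg\psi_l=m$, $\deg a_l=4l+2$, $\deg b_l=4l$ and $\deg q=4s$. Define $\zeta_n\in\cP$ by $\zeta_n=0$ for $n<0$, $\zeta_0=1$, and
\begin{equation}\label{rec}
n\zeta_n=\sum_{l=0}^s a_l\,\zeta_{n-2l-1}-\sum_{l=1}^s(n-l)\,b_l\,\zeta_{n-2l}+(-1)^{n+r}8q\,(n-s)\,\zeta_{n-2s}.
\end{equation}
Let $\cI_n$ be the ideal generated by the $\zeta_k$ with $k>n$.

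\begin{thm}\label{main}
The small quantum cohomology ring of $F$ is
\[
QH^*(F)\cong\frac{\wedge^*W\otimes\cP}{\big(\gamma-(-1)^sa_s,\ \ W_j\cdot\cI_{r-j}\ \ (0\le j\le g)\big)}
=\bigoplus_{j=0}^rW_j\otimes\frac{\cP}{(\zeta_{r-j+1},\dots,\zeta_{r-j+m})}.
\]
The isomorphism is $G$-equivariant. Setting $q=0$ gives the cohomology ring $H^*(F,\bC)$, in which $\zeta_n=c_n(\cS^\vee)$.
\end{thm}

The generators are characteristic classes of an orthogonal bundle on $F\times C$; see \S\ref{bundle} and \S\ref{proofmain}. The last quotient in the theorem is a complete intersection, and at $q=0$ it has the Poincar\'e polynomial of $\Gr(r-j,r-j+m)$. This gives a meaning to the Gaussian polynomials that occur as multiplicities in \cite{CVX}.

Our second result concerns the big quantum product. For $s\ge1$ define $h_n$ by
\[
\sum_{n\ge0}h_ny^n=\frac{1-y^2}{(1-y)^{2s}}.
\]
Belmans et al.\ \cite[Conjecture A]{B+} conjecture that $\mathrm D^b(F)$ has a semiorthogonal decomposition into $h_{r-i}$ copies of $\mathrm D^b(\Sym^iC)$, $0\le i\le r$. Such decompositions are expected to be reflected in quantum cohomology; see for example \cite{KKPY}. We prove the quantum counterpart of the conjecture.

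\begin{thm}\label{second}
Let $s\ge1$. Let $\tau$ be the universal formal point of $H^G$, and let $K$ be an algebraically closed field containing $\bC[[q,\tau]]$. Then $(H\otimes K,*_\tau)$ is a product of $h_0+\dots+h_r$ local algebras. For each $0\le i\le r$, exactly $h_{r-i}$ of them are isomorphic to $H^*(\Sym^iC,K)$ as representations of $G$.
\end{thm}

We do not prove the conjecture on derived categories itself, and we do not claim that the isomorphisms in Theorem \ref{second} respect products.

Theorem \ref{main} was known for three values of $k$. For $k=0$ it is due to Beauville \cite{Be}, and for $k=g-1$ it describes the cohomology of the Jacobian. For $k=g-2$ the variety $F$ is the moduli space of rank two bundles on $C$ with fixed odd determinant \cite{DR}. Its cohomology ring was found by Baranovsky, King--Newstead, Siebert--Tian and Zagier \cite{Ba,KN,ST,Z}, and its quantum cohomology ring by Mu\~noz \cite{M1}. The shape of our answer is modelled on theirs, and for $s=1$ the recursion \eqref{rec} is that of Mu\~noz. In that case a splitting as in Theorem \ref{second}, already for the small product, goes back to \cite{M1,M2}. For $0<k<g-2$ the earlier descriptions of $H$ that we know of are additive. The Hodge structure is computed in \cite{B+}, and Ji and Suzuki \cite{JS} recently computed the class of $\Fano_1$ in the Grothendieck ring of varieties.

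The argument has three steps.

\noindent Step 1: The Chern classes and the Euler class of the orthogonal bundle give the classical relations. The dimension count of \cite{CVX} shows that there are no others.

\noindent Step 2: The mirror theorem gives a residue formula for the quantum product on $H^G$. From it we derive a polynomial identity and a linear differential equation for the Chern polynomial of $\cS$. At $\tau=0$ the differential equation is \eqref{rec}.

\noindent Step 3: For generic $\tau$, the differential equation bounds both the number and the size of the local factors. These bounds add up to $\dim H$, so they are all attained.

Sections \ref{classical}, \ref{quantum} and \ref{big} carry out these steps. The elementary properties of the ideals $\cI_n$ are proved in the appendix.

\section{The cohomology ring of Fano varieties}\label{classical}

\subsection{Monodromy}
Write $X$ as $\sum X_l^2=\sum\mu_lX_l^2=0$ with distinct $\mu_1,\dots,\mu_{2g+2}$. Then $\pi:C\to\bP^1$ is branched at the $\mu_l$. Varying the $\mu_l$ gives actions of the pure braid group on $H$ and on $H^1(C,\bC)$. The image of any finite index subgroup is Zariski dense in $G$ \cite{A}. We use the following result.

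\begin{thm}[{\cite[Theorem 1.1 and \S3]{CVX}}]\label{cvx}
There is a monodromy equivariant isomorphism
\[
H^*(F,\bC)\cong\bigoplus_{j=0}^rW_j\otimes H^{*-jm}\big(\Gr(r-j,r-j+m),\bC\big).
\]
\end{thm}

Thus $G$ acts on $H$. By density it preserves the cup product, the Chern classes of $\cS$, and the Gromov--Witten invariants of each degree.

\subsection{An orthogonal bundle}\label{bundle}
The following construction goes back to \cite{DR,Ra}. Let $P_l\in C$ be the point over $\mu_l$, and put $\cL=\cO_C(P_1)$, so that $\cL^2\cong\pi^*\cO(1)$. The form $\sum(\mu-\mu_l)X_l^2$ is a nondegenerate $\pi^*\cO(1)$-valued quadratic form on $\cV=\bigoplus_l\cO_C(P_l)$. No coordinate point lies on $X$, so $\cS$ is an isotropic subbundle of $\cV$ on $F\times C$. Hence
\[
\cE=(\cS^\perp/\cS)\otimes\cL^{-1}
\]
is an orthogonal bundle of rank $2s+2$. Its determinant $\cO(\sum P_l-(2g+2)P_1)$ is trivial. After choosing an orientation, $\cE$ has an Euler class $e\in H^{2s+2}(F\times C)$, and $e^2=(-1)^{s+1}c_{2s+2}(\cE)$.

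The hyperelliptic involution lifts to an isometry of $\cE$. Over $P_2$ it acts by a reflection on $\cV$ and trivially on $\cS$ and $\cL$. It therefore reverses the orientation, and sends $e$ to $-e$. It follows that
\[
e=\sum_{l=1}^{2g}\psi_l\otimes\xi_l,\qquad\psi_l\in H^m(F).
\]
Here $\xi_l$ is the dual symplectic basis of $H^1(C)$, with $\xi_l\xi_{l+g}=\omega$ the class of a point. The construction works in families, up to the choice of orientation. So the resulting map $W\to H^m(F)$ is $G$-equivariant.

Let $x_1,\dots,x_r$ be the Chern roots of $\cS^\vee$ and $c_n$ their elementary symmetric functions. Put
\[
B(y)=\prod_i(1-x_i^2y^2)^{-1}=\sum_lb_ly^{2l},\qquad A(y)=B(y)\sum_i\frac{x_i}{1-x_i^2y^2}=\sum_la_ly^{2l}.
\]

\begin{prop}\label{inv}
These classes define an isomorphism $\cP/(q,\cI_r)\cong H^G$ sending $\zeta_n$ to $c_n$. Moreover $\gamma=(-1)^sa_s$ in $H$.
\end{prop}

\begin{proof}
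The summands of $\cV\otimes\cL^{-1}$ have degree zero. So the Chern polynomial of $\cE$ is
\[
\prod_i\big(1-(x_i+\omega)^2y^2\big)^{-1}=B(y)+2\omega y^2A(y).
\]
It has degree at most $2s+2$, and its top coefficient is $b_{s+1}+2\omega a_s$. Since $e^2=-2\gamma\omega$, we get $b_{s+1}=0$ and $\gamma=(-1)^sa_s$. In particular $A$ and $B$ have degree at most $2s$.

The polynomial $Z=\prod(1+x_iy)$ satisfies $BZ'+\frac12B'Z=AZ$, which is \eqref{rec} with $q=0$. This gives the homomorphism. By Lemma \ref{alg}(1), its source is Gorenstein with socle in degree $2rm$. The socle is not killed, because $a_0=c_1$ is ample. So the map is injective. Both sides have dimension $\binom{r+m}m$, by Lemma \ref{alg}(1) and Theorem \ref{cvx}.
\end{proof}

\subsection{The isotypic components}
The next argument follows the rank two case \cite{KN}. Let $*$ be the cup product, with $\Lambda=\bC$, or the small quantum product, with $\Lambda=\bC[q]$, or the big quantum product at a $G$-invariant formal parameter, with $\Lambda$ a power series ring. Put $R=(H^G\otimes\Lambda,*)$, and form $\gamma\in R$ using $*$. The Poincar\'e pairing is perfect on $R$.

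\begin{prop}\label{iso}
Multiplication gives an isomorphism
\[
\bigoplus_{j=0}^rW_j\otimes R/\Ann(\gamma^j)\cong H\otimes\Lambda,
\]
and $R/\Ann(\gamma^j)$ is a free $\Lambda$-module of rank $\binom{r-j+m}m$.
\end{prop}

\begin{proof}
All products in this proof are taken with $*$. As $W_j$ is irreducible, the kernel of $W_j\otimes R\to H\otimes\Lambda$ is $W_j\otimes\mathfrak k_j$ for an ideal $\mathfrak k_j$. The group $G$ permutes the pairs $(\psi_l,\psi_{l+g})$, so for $f,f'\in R$ we have
\begin{equation}\label{th}
\int_F\gamma^jff'=\pm\frac{g!}{(g-j)!}\int_F(\psi_1\cdots\psi_j\,f)(\psi_{g+1}\cdots\psi_{g+j}\,f').
\end{equation}
Since $\psi_1\cdots\psi_j\in W_j$, this shows that $\mathfrak k_j\subset\Ann(\gamma^j)$.

For the cup product, Proposition \ref{inv} and Lemma \ref{alg}(1),(2) give $\dim R/\Ann(\gamma^j)=\binom{r-j+m}m$. By Theorem \ref{cvx} this is the multiplicity of $W_j$ in $H$. Hence $\bigoplus_jW_j\otimes R\to H$ is onto. By Nakayama's lemma it is onto for the quantum products too.

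Now let $\gamma^jf=0$. By Schur's lemma, $W_jf$ is orthogonal to $W_kR$ for $k\ne j$. It is orthogonal to $W_jR$ by \eqref{th}, because an invariant form on $W_j$ is determined by its value on a highest and a lowest weight vector. So $f\in\mathfrak k_j$. Thus $R/\Ann(\gamma^j)$ is the multiplicity space of $W_j$ in $H\otimes\Lambda$.
\end{proof}

Propositions \ref{inv} and \ref{iso}, with Lemma \ref{alg}(2), prove Theorem \ref{main} for $q=0$. Indeed, the two descriptions in the theorem agree by the Lefschetz decomposition $\wedge^*W=\sum_jW_j\cdot\bC[\gamma]$. From now on we assume $s\ge1$.

\section{Quantum cohomology of Fano varieties}\label{quantum}

\subsection{The mirror theorem}
We now regard the $x_i$ as variables, with power sums $p_l$. By Proposition \ref{inv} there are homogeneous symmetric polynomials $f_\alpha$ that give a basis of $H^G$. Put
\[
\bt=\sum_{l=0}^{r+1}\frac{2t_l}{l+1}\,p_{l+1}+\sum_\alpha\sigma_\alpha f_\alpha,\qquad\Lambda=\bC[[q,t,\sigma]],\qquad\epsilon=(-1)^{r-1}q.
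\]
Let $\fm_\Lambda$ be the maximal ideal of $\Lambda$. Braces, as in $\Lambda\{c\}$ or $R\{x\}$, denote the $\fm_\Lambda$-adic completion of a polynomial ring. For a symmetric polynomial $f$ define
\[
\bI_f(z)=\sum_{d\in\mathbb Z_{\ge0}^r}\epsilon^{|d|}f(x+dz)\,e^{\bt(x+dz)/z}\prod_{i<j}\frac{x_i-x_j+(d_i-d_j)z}{x_i-x_j}\cdot\frac{\prod_{i\le j}\prod_{l=1}^{d_i+d_j}(x_i+x_j+lz)^2}{\prod_i\prod_{l=1}^{d_i}(x_i+lz)^{2g+2}}.
\]
We view $\bI_f$ as a series with values in $H^G$.

Let $\Phi(\tau,z)=\mathrm{id}+O(z^{-1})$ be the standard fundamental solution of the quantum connection of $F$ \cite{G}. It commutes with $G$ when $\tau$ is invariant, and
\begin{equation}\label{Phi}
z\partial_\alpha\Phi=\Phi\circ(\alpha*_\tau),\qquad\big(\Phi(\tau,z)\alpha,\Phi(\tau,-z)\beta\big)=(\alpha,\beta).
\end{equation}

The variety $F$ is the zero locus of a regular section of the convex bundle $(\Sym^2\cS^\vee)^{\oplus2}$ on $\Gr(r,2g+2)$. By Webb's formula \cite[\S6]{W}, $\bI_1$ is the restriction to $F$ of the big $I$-function of the Grassmannian twisted by this bundle. The maximal torus acts on the Grassmannian with isolated fixed points and isolated one-dimensional orbits. So this $I$-function lies on the twisted Givental cone, by Ciocan-Fontanine and Kim \cite[Theorem 3.3]{CK}. In the non-equivariant limit, restriction maps that cone to the cone of $F$ \cite[Theorem 1.1]{Co}. We use these results in the following form.

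\begin{thm}[\cite{CK,Co,W}]
There are $\tau\in H^G\otimes\fm_\Lambda$ and $P(z)\in(H^G\otimes\Lambda)\{z\}$ such that $\bI_1=\Phi(\tau,z)P(z)$. Modulo $q$ we have $\tau\equiv\bt$ and $P\equiv1$.
\end{thm}

Let $R=(H^G\otimes\Lambda,*_\tau)$, a complete local ring. Define a homomorphism of $\Lambda$-algebras
\[
\kappa:\Lambda\{c_1,\dots,c_r\}\to R,\qquad\kappa(p_{l+1})=\tfrac{l+1}2\,\partial\tau/\partial t_l\quad(0\le l<r).
\]
Modulo $q$ it is the usual evaluation map, so it is onto. The operator $\frac{l+1}2z\,\partial/\partial t_l$ sends $\bI_f$ to $\bI_{p_{l+1}f}$. By \eqref{Phi} and induction on monomials in $p_1,\dots,p_r$, we obtain
\begin{equation}\label{Pf}
\bI_f=\Phi(\tau,z)P_f(z),\qquad P_f\in R\{z\},\qquad P_f(0)=\kappa(f)*P(0).
\end{equation}

At $t=\sigma=0$, the coefficient of $q^d$ in $\bI_1$ is homogeneous of degree $-2sd$ in $(x,z)$. Hence $\bI_1=1+O(z^{-2})$, $\tau=0$ and $P=1$ there. In that case $\kappa$ restricts to a graded homomorphism $\bC[q,c]\to QH^*(F)^G$.

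\subsection{A residue formula}
Choose $\phi_\alpha\in\bC[c][x]$, in a new variable $x$, with $2\phi_\alpha(x_i)=\partial f_\alpha/\partial x_i$. Put
\[
\lambda(x)=\exp\Big(\sum_lt_lx^l+\sum_\alpha\sigma_\alpha\phi_\alpha(x)\Big),
\]
so that $\lambda(x_i)^2=\exp(\partial\bt/\partial x_i)$. Let
\begin{gather*}
u=\prod_i(x+x_i),\qquad v=\prod_i(x-x_i),\qquad U=\lambda(x)u,\qquad V=\lambda(-x)v=(-1)^rU(-x),\\
\beta_i=x_i^{2g}-4\epsilon\,U(x_i)^2,\qquad\Delta=\prod_{i<j}(x_i^2-x_j^2).
\end{gather*}
The equations $\beta_i=0$ are the Bethe-type vacuum equations familiar from gauged linear sigma models. The next proof uses Givental's device of pairing two $I$-functions.

\begin{lemma}\label{kill}
Let $f\in\Lambda\{c\}$. If $f\Delta^2$ lies in the ideal $(\beta_1,\dots,\beta_r)$ of $\Lambda\{x_1,\dots,x_r\}$, then $\kappa(f)=0$.
\end{lemma}

\begin{proof}
We show that for every $f$
\begin{equation}\label{res}
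\int_F\kappa(f)*P(0)*P(0)=\pm\frac{4^r}{r!}\,\big[(x_1\cdots x_r)^{-1}\big]\ \frac{f\,\Delta^2}{\beta_1\cdots\beta_r},
\end{equation}
where each $\beta_i^{-1}$ is expanded in powers of $q$, and the brackets extract a coefficient.

By continuity we may take $f\in\bC[c]$. By \eqref{Phi} and \eqref{Pf}, the left side is the value of $\int_F\bI_f(z)\bI_1(-z)$ at $z=0$. For a symmetric series $\varphi$, the integration formula on the Grassmannian reads
\[
\int_F\varphi=\frac1{r!}\Res_{x=0}\frac{\varphi\prod_{i\ne j}(x_i-x_j)\prod_{i\le j}(x_i+x_j)^2}{\prod_ix_i^{2g+2}}\,dx.
\]
In the term of $\bI_f(z)\bI_1(-z)$ indexed by $(d,d')$, put $n=d+d'$ and $w=x+dz$. Its contribution is $(-1)^{\binom r2}\epsilon^{|n|}/r!$ times the residue at $w=dz$ of
\[
f(w)\,e^{(\bt(w)-\bt(w-nz))/z}\prod_{i<j}(w_i-w_j)\big(w_i-w_j-(n_i-n_j)z\big)\frac{\prod_{i\le j}\prod_{l=0}^{n_i+n_j}(w_i+w_j-lz)^2}{\prod_i\prod_{l=0}^{n_i}(w_i-lz)^{2g+2}}\,dw.
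\]
For fixed $n$, the sum over $0\le d\le n$ is the integral of this form over a large torus. We may put $z=0$ in that integral. Since $\prod_{i\le j}(w_i+w_j)^{n_i+n_j}=\prod_i(2w_iu(w_i))^{n_i}$, the form becomes
\[
4^rf(w)\,\Delta(w)^2\prod_i\frac{(4U(w_i)^2)^{n_i}}{w_i^{2g(n_i+1)}}\,dw.
\]
Summing over $n$ gives \eqref{res}.

The product $\prod_{j\ne i}\beta_j^{-1}$ contains no negative power of $x_i$. So, under the hypothesis of the lemma, the right side of \eqref{res} vanishes for every multiple of $f$. Since $\kappa$ is onto, $P(0)$ is a unit and the pairing on $R$ is perfect, we get $\kappa(f)=0$.
\end{proof}

\subsection{The relations}
We keep the names $c_n,u,v,\lambda,U,V$ for their images under $\kappa$. Let $D=x\,\partial_x-g$.

\begin{prop}\label{rel}
There are even series $T,\cA\in R\{x\}$ such that
\begin{gather}
TUV+4\epsilon(U^2+V^2)=x^{2g},\label{pell}\\
x\big(T\,DU+\tfrac12xT'U+8\epsilon\,DV\big)+\cA\,U=0.\label{ode}
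\end{gather}
At $t=\sigma=0$ they are polynomials of degree at most $2s$, and $T$ is monic of degree $2s$. Modulo $\fm_\Lambda$ they equal $x^{2s}B(1/x)$ and $x^{2s}A(1/x)$.
\end{prop}

\begin{proof}
Before applying $\kappa$, define $T$ and $\cA$ by these two equations. They are power series in $(q,t,\sigma)$ with coefficients in $\bC[c][x,(uv)^{-1}]$. Clearly $T$ is even. Let $Y$ be the bracket in \eqref{ode}, and put $\tilde Y=(-1)^rY(-x)$. Applying $x\partial_x-2g$ to \eqref{pell} gives $YV+\tilde YU=0$. So $Y/U$ is odd, and $\cA$ is even.

Expand $T$ and $\cA$ at $x=\infty$. We must show that $\kappa$ kills the coefficient of $x^{-k-1}$ for each odd $k\ge1$. This coefficient is the sum of the residues of $x^kT\,dx$, respectively $x^k\cA\,dx$, at the points $\pm x_i$. The points $x_i$ and $-x_i$ contribute equally. The series $T$ has a simple pole at $x_i$, with residue
\[
\rho_i=\frac{\beta_i}{2x_i\,\lambda(x_i)\lambda(-x_i)\prod_{j\ne i}(x_i^2-x_j^2)}.
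\]
The polar part of $\cA$ at $x_i$ is that of $-xT\,DU/U-\frac12x^2T'$. So the two coefficients are
\[
2\sum_ix_i^k\rho_i\qquad\text{and}\qquad-2\sum_ix_i^{k+1}\rho_i\Big(\frac{x_i\lambda'(x_i)}{\lambda(x_i)}+\frac12+\sum_{j\ne i}\frac{x_i}{x_i+x_j}-g-\frac{k+2}2\Big).
\]
As $k\ge1$, multiplication by $\Delta^2$ clears all denominators in each summand. Lemma \ref{kill} now applies.

At $t=\sigma=0$ we have $T=x^{2s}+O(x^{2s-2})$ at infinity. Also $Y/U=(r-g+s)x^{2s}+O(x^{2s-1})$, and $r-g+s=0$. This gives the degree bounds. Modulo $\fm_\Lambda$ we have $T=x^{2g}/(uv)$ and $\cA=T\sum_ix^2x_i/(x^2-x_i^2)$, which is the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Put $t=\sigma=0$. Define $a_l,b_l\in QH^*(F)^G$ by
\[
T=x^{2s}+\sum_{l=1}^sb_lx^{2s-2l},\qquad\cA=\sum_{l=0}^sa_lx^{2s-2l}.
\]
The coefficient of $x^{r+m-n}$ in \eqref{ode} is \eqref{rec}, with $c_n$ in place of $\zeta_n$. As $c_n=0$ for $n>r$, we obtain a graded homomorphism $\cP/\cI_r\to QH^*(F)^G$. Both sides are free over $\bC[q]$, and the map is bijective modulo $q$ by Proposition \ref{inv}. So it is an isomorphism.

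The element $\gamma-(-1)^sa_s$ has degree $4s+2$ and vanishes modulo $q$. It is therefore a scalar multiple of $qa_0$. Now $\gamma^{g+1}=0$ because the $\psi_l$ are odd, and $a_s^{r+1}=0$ by Lemma \ref{alg}(2). But $qa_0$ is not nilpotent, by Lemma \ref{alg}(4). Hence $\gamma=(-1)^sa_s$. The theorem follows from Proposition \ref{iso} and Lemma \ref{alg}(1),(2). \qed

\medskip
For degree reasons, the generators $a_l,b_l$ with $l<s$ are the classes of \S\ref{bundle}. The generator $a_s$ is $(-1)^s\sum\psi_l*\psi_{l+g}$. To identify $b_s$, let $f=[y^{2s}]\prod(1-x_i^2y^2)^{-1}$, so that $b_s=\kappa(f)-8\epsilon$. By \eqref{Pf} and homogeneity, $\kappa(f)-f$ is the $|d|=1$ part of $\bI_f$, evaluated at $x=0$, $z=1$. Writing this part as a sum of residues at $w=x_i$, we find that it equals
\[
4\epsilon\Res_{w=0}w^{-r}(w+1)^{r-2}(2w+1)\,dw.
\]
This is $8\epsilon$ for $r\ge2$ and $4q$ for $r=1$. So $b_s$ is the class of \S\ref{bundle} if $r\ge2$, and that class minus $4q$ if $r=1$.

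\section{The decomposition of big quantum cohomology}\label{big}

Since $\tau\equiv\bt$ modulo $q$, the elements $q$, $t_l$ and the components of $\tau$ form a system of coordinates in $\Lambda$. So it suffices to prove Theorem \ref{second} with $K$ an algebraic closure of the fraction field of $\Lambda$. We have $R\otimes_\Lambda K=\prod_pR_p$, where $p$ runs over the $\Lambda$-algebra homomorphisms $R\to K$ and each $R_p$ is local.

Write $U=\sum U_nx^n$, $T=\sum T_nx^n$ and $\cA=\sum\cA_nx^n$, with $U_n=0$ for $n<0$. Put
\[
J_n=(U_k:k<n),\qquad\eta_n=T_0+(-1)^{r-n}8\epsilon,\qquad\bU_n=\binom{U_n}{U_{n+1}}.
\]
As $\lambda$ is a unit, $J_i=(c_{r-i+1},\dots,c_r)$ for $0\le i\le r$. The coefficients of $x^{n+2}$ and $x^{n+3}$ in \eqref{ode} give, for every $n\in\mathbb Z$,
\begin{equation}\label{mat}
M_n\bU_n+N_n\bU_{n+2}\equiv0\pmod{J_n},
\end{equation}
where
\[
M_n=\begin{pmatrix}\cA_2&(n+1-g)\eta_{n+1}\\(n+1-g)T_2&\cA_2\end{pmatrix},\qquad N_n=\begin{pmatrix}\cA_0&0\\(n+2-g)\eta_n&\cA_0\end{pmatrix}.
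\]
We say that $p$ has \emph{type} $i$ if $p(J_i)=0$ and $p(U_i)\ne0$. Then $0\le i\le r<g$.

\subsection{The points of the spectrum}

\begin{lemma}\label{count}
At a point of type $i$ we have $\cA_0=\eta_i=\det M_i=0$ and $\eta_{i+1}\ne0$. There are at most $h_{r-i}$ such points.
\end{lemma}

\begin{proof}
Equation \eqref{mat} with $n=i-2$ gives $\cA_0=\eta_i=0$, and so $\eta_{i+1}=\pm16q\neq0$. With $n=i$ it then gives $M_i\bU_i=0$. Thus $p$ factors through $R/(J_i,\cA_0,\eta_i,\det M_i)$. Modulo $\fm_\Lambda$ this ring is $\cP/(q,\cI_{r-i},a_s,b_s,a_{s-1}^2)$, which has dimension $h_{r-i}$ by Lemma \ref{alg}(3). Nakayama's lemma gives the bound.
\end{proof}

The next lemma is where we use that the parameter is generic.

\begin{lemma}\label{generic}
If $p$ has type $i$, then $J_iR_p$ is the maximal ideal of $R_p$, and $p(U_{i+1})\ne0$.
\end{lemma}

\begin{proof}
Put $n=r-i$ and $\Sigma=\Lambda[[c_1,\dots,c_n]]$. This ring maps onto $R/J_i$. Let $\fp\subset\Sigma$ be the kernel of $p$. The ring $\Sigma/\fp$ is a finite extension of $\Lambda$, so $\Sigma_\fp$ is regular of dimension $n$.

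Setting $c_{n+1}=\dots=c_r=0$, write $u=x^iu_0$ and $v=x^iv_0$, with $u_0,v_0$ monic of degree $n$. Let
\[
\Xi=x^{2(g-i)}-4\epsilon\lambda^2u_0^2\ \in\ \Sigma[x]/(v_0),
\]
and let $\Xi_1,\dots,\Xi_n\in\Sigma$ be its coordinates in the basis $1,\dots,x^{n-1}$. Dividing \eqref{pell} by $x^{2i}$ shows that the $\Xi_k$ vanish in $R/J_i$.

We have $\partial\lambda/\partial t_l=x^l\lambda$. Hence, at $p$,
\[
\partial\Xi/\partial t_l=-2x^{l+2(g-i)}\ \in\ K[x]/(v_0).
\]
Since $v_0(0)=\pm c_n$ is nonzero at $p$, these elements form a basis as $l$ runs from $2$ to $n+1$. So the $\Xi_k$ are linearly independent in $\fp\Sigma_\fp/\fp^2\Sigma_\fp$, and they generate $\fp\Sigma_\fp$. The localisation of $R/J_i$ at $\fp$ is therefore a field. As the characteristic is zero, $R_p/J_iR_p=K$.

Modulo $J_i$ we have $U_{i+1}=\lambda(0)\Upsilon$, where $\Upsilon=c_{n-1}+c_n\lambda'(0)/\lambda(0)\in\Sigma$, with $c_0=1$ and $c_{-1}=0$. Here $\partial\Upsilon/\partial t_1=c_n$, and $\partial\Upsilon/\partial t_l=0$ for $l\ge2$. If $\Upsilon$ were in $\fp$, then $\Upsilon,\Xi_1,\dots,\Xi_n$ would be $n+1$ independent elements of $\fp\Sigma_\fp/\fp^2\Sigma_\fp$. This is impossible.
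\end{proof}

\subsection{The local rings}

\begin{prop}\label{local}
If $p$ has type $i$, then the maximal ideal $\fm$ of $R_p$ is generated by $\cA_0$ and $\eta_i$, and $\fm^{i+1}=0$.
\end{prop}

\begin{proof}
We first show that $\cA_2$ and $T_2$ do not both vanish at $p$. If $s=1$, then $T_2\equiv1$ modulo $\fm_\Lambda$, so it is a unit. If $s\ge2$, then $i+1<g$, and the first row of $M_i\bU_i=0$ together with Lemma \ref{generic} gives $p(\cA_2)\ne0$.

For $n\equiv i\pmod2$ we have $\det M_n=\cA_2^2-(g-n-1)^2\eta_{i+1}T_2$. This vanishes at $p$ for $n=i$. If it also vanished for some $n<i$, then $T_2$ and $\cA_2$ would both vanish. So $M_n$ is invertible over $R_p$ for $n=i-2,i-4,\dots$

Work in $R_p$ and let $\fn=(\cA_0,\eta_i)$. For these $n$, equation \eqref{mat} gives $J_{n+2}\subset\fn J_{n+4}+J_n$. Since $J_n=0$ for $n\le0$, increasing induction on $n$ gives $J_{n+2}\subset\fn J_{n+4}$. Thus $J_{i-2k+2}\subset\fn^k$ for all $k\ge0$. In particular $\fm=J_i\subset\fn$, and so $\fm=\fn$.

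Let $\theta,\eta$ be variables. Let $\bar M_n=p(M_n)$, and let $\bar N_n$ be $N_n$ with $(\theta,\eta)$ in place of $(\cA_0,\eta_i)$. Define vectors $\bar\bU_n=(\bar U_n,\bar U_{n+1})^{\mathsf T}$ with entries in $K[\theta,\eta]$ by
\begin{equation}\label{bar}
\bar\bU_i=p(\bU_i),\qquad\bar M_n\bar\bU_n+\bar N_n\bar\bU_{n+2}=0\quad(n=i-2,i-4,\dots).
\end{equation}
Then $\bar\bU_{i-2k}$ is homogeneous of degree $k$. By \eqref{mat}, it represents the class of $\bU_{i-2k}$ modulo $\fm^{k+1}$. Take $n_0\in\{-2,-3\}$ with $n_0\equiv i\pmod 2$. As $U_{-1}=U_{n_0}=0$, the ring $\operatorname{gr}_\fm R_p$ is a quotient of $K[\theta,\eta]/(\bar U_{-1},\bar U_{n_0})$. The degrees of these two forms add up to $i+2$. If their only common zero is the origin, this quotient is a complete intersection with top degree $i$, and we are done.

Consider a common zero. If $i$ is odd, the first row of \eqref{bar} for $n=-3$ shows that $\bar U_{-2}$ also vanishes there. In either case $\bar\bU_{n_0}=0$, so $\bar U_n=0$ for all $n<0$. Let $n$ be minimal with $\bar U_n\ne0$; then $0\le n\le i$.

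If $n\equiv i\pmod2$, then \eqref{bar} for $n-2$ gives $\theta=\eta=0$, as required. If not, then \eqref{bar} for $n-3$ gives $\theta=0$. The first row of \eqref{bar} for $n-1$ then gives $(n-g)\,p(\eta_{i+1})\,\bar U_n=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Define $\ell_d$ for $d\in\mathbb Z$ by
\[
\sum_d\ell_dy^d=\frac1{(1-y)^2(1-y^2)}.
\]
Thus $\ell_d=\lfloor(d+2)^2/4\rfloor$ for $d\ge0$, and $\ell_d=0$ for $d<0$.

Let $Q$ be a local Frobenius $K$-algebra whose maximal ideal $\fm$ has two generators and satisfies $\fm^{d+1}=0$. Put $k=\lfloor d/2\rfloor$. Since $\fm^{k+1}$ is orthogonal to $\fm^{d-k}$, we have
\[
\dim Q\le\dim Q/\fm^{k+1}+\dim Q/\fm^{d-k}\le\binom{k+2}2+\binom{d-k+1}2=\ell_d.
\]

Let $p$ have type $i$. The element $\gamma$ is nilpotent, so it lies in the maximal ideal of $R_p$. By Proposition \ref{local}, the algebra $R_p/\Ann(\gamma^j)$ is killed by $\fm^{i-j+1}$ if $j\le i$, and is zero if $j>i$. It is Frobenius for the functional $f\mapsto\int_F\gamma^j*f$. Hence its dimension is at most $\ell_{i-j}$. Proposition \ref{iso} and Lemma \ref{count} now give, for $0\le j\le r$,
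\[
\binom{r-j+m}m=\sum_p\dim R_p/\Ann(\gamma^j)\le\sum_{i=0}^rh_{r-i}\,\ell_{i-j}=[y^{r-j}]\frac1{(1-y)^{2s+2}}=\binom{r-j+m}m.
\]
So equality holds throughout. Taking $j=0$ shows that there are exactly $h_{r-i}$ points of type $i$. Taking all $j$ shows that each of them contributes to $H\otimes K$ the factor
\[
\bigoplus_jW_j\otimes R_p/\Ann(\gamma^j)\cong\bigoplus_j(W_j\otimes K)^{\oplus\ell_{i-j}}.
\]
This factor is local, because it is generated over $R_p$ by the odd elements $\psi_l$.

Finally, Macdonald's formula \cite{Ma} gives
\[
\sum_i[H^*(\Sym^iC)]\,y^i=(1-y)^{-2}\sum_j[\wedge^jW]\,y^j,
\]
and $\wedge^jW=W_j\oplus W_{j-2}\oplus\cdots$ for $j\le g$. Hence $H^*(\Sym^iC)\cong\bigoplus_jW_j^{\oplus\ell_{i-j}}$ for $i\le g$. \qed

\begin{example}
For the variety of lines, with $g\ge3$, we have
\[
QH^*(\Fano_1)\cong\frac{\cP}{(\zeta_3,\dots,\zeta_{2g-1})}\ \oplus\ W_1\otimes\frac{\cP}{(\zeta_2,\dots,\zeta_{2g-2})}\ \oplus\ W_2\otimes\bC[q].
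\]
At a generic invariant parameter there is one factor of type $\Sym^2C$, there are $2g-4$ factors of type $C$, and there are $(g-1)(2g-5)$ factors of dimension one.
\end{example}

\appendix
\section{The polynomials $\zeta_n$}

Write $\cR_n=\cP/\cI_n$ and $\bar\cR_n=\cR_n/(q)$.

\begin{lemma}\label{alg}
Let $n\ge0$.
\begin{enumerate}
\item The ideal $\cI_n$ is generated by the regular sequence $\zeta_{n+1},\dots,\zeta_{n+m}$. If $s\ge1$, then $\cR_n$ is free over $\bC[q]$. The ring $\bar\cR_n$ is Gorenstein and has the Poincar\'e polynomial of $\Gr(n,n+m)$. In particular it has dimension $\binom{n+m}m$ and socle in degree $2nm$.
\item Both in $\cR_n$ and in $\bar\cR_n$, the annihilator of $a_s^j$ is the image of $\cI_{n-j}$.
\item If $s\ge1$, then $\dim\bar\cR_n/(a_s,b_s,a_{s-1}^2)=h_n$.
\item If $s,n\ge1$, then $qa_0$ is not nilpotent in $\cR_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
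(1) The recursion expresses each $\zeta_k$, $k\ge1$, through the $m$ preceding terms. So the stated elements generate $\cI_n$. Put
\[
Z=\sum\zeta_ky^k,\qquad A=\sum a_ly^{2l},\qquad B=1+\sum b_ly^{2l}.
\]
For $q=0$ the recursion says that $Z'/Z+B'/(2B)=A/B$. Since $A/B$ is even, this implies $Z(y)Z(-y)B(y)=1$. At a common zero of $q$ and $\cI_n$, the series $Z$ is a polynomial. Hence $Z=B=1$ and $A=0$. So $\zeta_{n+1},\dots,\zeta_{n+m}$, together with $q$ if $s\ge1$, form a homogeneous system of parameters, and hence a regular sequence. The generators $a_l,b_l$ have degrees $2,4,\dots,2m$, and the relations have degrees $2n+2,\dots,2n+2m$. The remaining assertions follow.

(2) Work modulo $\zeta_{n+1},\dots,\zeta_{n+m-1}$, with or without $q$. There \eqref{rec} gives $(n+m)\zeta_{n+m}=a_s\zeta_n$. Thus $\cI_n=(a_s\zeta_n)$ and $\cI_{n-1}=(\zeta_n)$. By (1), $a_s\zeta_n$ is not a zero divisor, so neither is $a_s$. Therefore $(\cI_n:a_s)=\cI_{n-1}$. Now iterate.

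(3) Setting $q=a_s=b_s=0$ gives the recursion for $s-1$ with $q=0$. By (1) and (2) for $s-1$, the dimension is the coefficient of $y^n$ in $(1-y)^{-2s}$ minus that of $y^{n-2}$. This is $h_n$.

(4) Take $q=(-1)^{r-1}/16$, $a_s=0$, $b_s=1/2$, and $a_l=l+1$, $b_l=1$ for $l<s$. Then \eqref{rec} gives $\zeta_1=1$ and $\zeta_k=0$ for $k\ge2$. This is a point of $\operatorname{Spec}\cR_n$ at which $qa_0\ne0$.
\end{proof}

\end{document}
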